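\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Slow quasiregular maps and cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor depending only on $n$, the optimal exponent in the theorem of Bonk and Heinonen on the growth of quasiregular maps from $\R^n$ into closed manifolds which are not rational cohomology spheres. In terms of the maximal dilatation $K$, the exponent is comparable to $K^{-1}$ for even $n$ and to $K^{-1+1/n}$ for odd $n$. More precisely, over targets with non-trivial cohomology in degree $k\le n/2$, the least order of growth is comparable to $\max\{K_O^{-1},K_I^{-1},(K_OK_I)^{-k/n}\}$, where $K_O$ and $K_I$ bound the outer and inner dilatations. We obtain the corresponding sharp form of the Rickman--Vuorinen theorem on entire maps with a finite asymptotic value. The extremal maps are built from families of branched covers which store their accumulated degree in small bubbles.
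\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $M$ be an oriented Riemannian $n$-manifold. A continuous map $f\in W^{1,n}_\loc(\R^n,M)$ is \emph{quasiregular} if there are constants $K_1,K_2\ge1$ for which
\begin{equation}\label{eq:qr}
K_1^{-1}\abs{Df}^n\le J_f\le K_2\,\sigma_{\min}(Df)^n
\end{equation}
almost everywhere. Here $J_f$ is the Jacobian, and $\abs{Df}$ and $\sigma_{\min}(Df)$ are the largest and smallest singular values of the derivative. The least admissible $K_1$ and $K_2$ are the \emph{outer} and \emph{inner dilatations} $K_O(f)$ and $K_I(f)$, and the larger of the two is the \emph{maximal dilatation} $K(f)$; see \cite{Rickman}. We measure the growth of $f$ by
\[
A_f(r)=\int_{\abs{x}<r}J_f,
\]
and call $\liminf_{r\to\infty}\log A_f(r)/\log r$ the \emph{lower order} of $f$.

Maps into the sphere can have order zero, as stereographic projection shows. Bonk and Heinonen \cite[Theorem 1.11]{BH} discovered that cohomology in any intermediate degree prevents this. Let $\alpha(n,K)$ be the infimum of the lower orders of all non-constant quasiregular maps $f\colon\R^n\to M$ with $K(f)\le K$, where $M$ ranges over the closed, connected, oriented Riemannian $n$-manifolds which are not rational cohomology spheres. Their theorem states that
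\[
\alpha(n,K)>0.
\]
This growth estimate is the starting point of the cohomological obstructions to quasiregular ellipticity in \cite{Prywes,HP}.

To our knowledge, the size of the optimal exponent $\alpha(n,K)$ has not been determined for any $n\ge3$, even as a power of $K$. In this article we find it up to a dimensional constant. We do so for each cohomological degree, and with separate bounds on the two dilatations. For $1\le k\le n/2$, write
\[
\kappa_k(K_1,K_2)=\min\bigl\{K_1,\ K_2,\ (K_1K_2)^{k/n}\bigr\}.
\]

\begin{thm}\label{thm:main}
For every $n\ge2$ there is a constant $C=C(n)\ge1$ with the following properties. Let $1\le k\le n/2$, let $K_1,K_2\ge1$, and let $\kappa=\kappa_k(K_1,K_2)$.
\begin{enumerate}[label=(\roman*)]
\item Let $M$ be a closed, connected, oriented Riemannian $n$-manifold with $H^k(M;\R)\ne0$. Then every non-constant quasiregular map $f\colon\R^n\to M$ satisfying \eqref{eq:qr} has
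\[
\liminf_{r\to\infty}r^{-1/(C\kappa)}A_f(r)>0.
\]
\item If $K_1,K_2\ge C$, then there is a non-constant quasiregular map $f\colon\R^n\to\S^k\times\S^{n-k}$ satisfying \eqref{eq:qr} for which $A_f(r)=O(r^{C/\kappa})$ as $r\to\infty$.
\end{enumerate}
\end{thm}

The slowest maps thus occur in the middle degree, and the answer depends on the parity of the dimension.

\begin{cor}\label{cor:BH}
For every $n\ge2$ there is a constant $C=C(n)$ such that, for all $K\ge1$,
\[
C^{-1}K^{-\frac2n\lfloor\frac n2\rfloor}\le\alpha(n,K)\le CK^{-\frac2n\lfloor\frac n2\rfloor}.
\]
\end{cor}

We do not determine the best dimensional constants, and so the exact value of $\alpha(n,K)$ is not settled here.

\subsection{Background on slow maps}

The standard way of slowing down a quasiregular map is to precompose it with the radial stretching $x\mapsto\abs{x}^{a-1}x$, where $0<a<1$. This multiplies the order by $a$. The stretching has $K_O=a^{-1}$ and $K_I=a^{1-n}$, so applying it to the covering map of a flat torus gives
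\begin{equation}\label{eq:radial}
\alpha(n,K)\le nK^{-1/(n-1)}.
\end{equation}
By Theorem \ref{thm:main}, this example has the optimal order of magnitude if only the outer dilatation is constrained, as in the convention of \cite{BH}. For the maximal dilatation, the power in \eqref{eq:radial} is not optimal for any $n\ge3$. The same is true if only the inner dilatation is constrained, in which case the optimal order is $1/K_I$ and not $K_I^{-1/(n-1)}$.

Related lower bounds for growth are known in terms of the universal cover of the target \cite{Pankka}, and for quasiregular curves \cite{Heikkila}.

\subsection{Entire maps with an asymptotic value}

The case $k=1$ has an older Euclidean counterpart. For $f\colon\R^n\to\R^n$, let $M_f(r)=\max_{\abs x\le r}\abs{f(x)}$. We say that $f$ has a \emph{finite asymptotic value} if it converges to a point of $\R^n$ along some path tending to infinity. Rickman and Vuorinen \cite{RV} proved that a non-constant quasiregular map with this property satisfies
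\[
\liminf_{r\to\infty}\frac{\log\log M_f(r)}{\log r}\ge c(n,K(f))>0.
\]
Our second result shows that the best constant $c(n,K)$ is comparable to $K^{-2/n}$ for large $K$.

\begin{thm}\label{thm:RV}
For every $n\ge2$ there is a constant $C=C(n)\ge1$ with the following properties. Let $K_1,K_2\ge1$, and let $\kappa=\kappa_1(K_1,K_2)$.
\begin{enumerate}[label=(\roman*)]
\item If a non-constant quasiregular map $f\colon\R^n\to\R^n$ satisfies \eqref{eq:qr} and has a finite asymptotic value, then
\[
\liminf_{r\to\infty}r^{-1/(C\kappa)}\log M_f(r)>0.
\]
\item If $K_1,K_2\ge C$, then there is a map as in \textup{(i)} which omits the origin and satisfies $\log M_f(r)=O(r^{C/\kappa})$.
\end{enumerate}
\end{thm}

\subsection{Methods used in the proofs}

The lower bounds follow established lines. We pull back two closed forms of complementary degrees, and integrate their product by parts using a primitive of one of the factors. This technique appears in \cite{BH,Prywes} and in \cite[Lemmas 4.1 and 5.1]{HK}. As in \cite{BH}, the use of nonlinear harmonic forms makes the constants independent of $M$. To obtain the right power of the dilatations, we take the primitive on a sphere and estimate the two factors by different dilatations. Estimates like Theorem \ref{thm:RV} (i) are also familiar from nonlinear Phragm\'en--Lindel\"of theory; see \cite{GLM}.

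The main new ingredient is the following construction.

\begin{thm}\label{thm:construction}
Let $k,l\ge1$, let $n=k+l$, let $H_1,H_2\ge1$, and let $N=(H_1H_2)^{kl/n}$. Then there is a non-constant quasiregular map $f\colon\R^n\to\S^k\times\S^l$ for which $A_f(r)=O(r^{n/N})$ and
\[
K_O(f)\le C_0\max\{H_1^l,H_2^k\},\qquad K_I(f)\le C_0\max\{H_1^k,H_2^l\},
\]
where $C_0\ge1$ depends only on $n$.
\end{thm}

We exhaust $\R^n$ by the boundaries of the sets $\B^k_R\times\B^l_R$ and map each factor to a sphere, as in the usual representatives of Whitehead products; compare \cite{Gromov}. Where the variable of $\R^k$ has the larger norm, the first component is a map into $\S^k$ with bounded distortion and order about $1/N$. The degree it has accumulated in $\B^k_R$ is about $N$ times its degree in the last dyadic annulus. Where the variable of $\R^l$ has the larger norm, we spread this accumulated degree over a fixed proportion of $\B^k_R$, which increases the derivative only by the factor $N^{1/k}$.

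The difficulty lies in doing the spreading continuously in $R$, with a positive Jacobian throughout. Each new annulus surrounds everything constructed earlier. We slide the earlier part out through the branching of the annulus, keeping its image fixed. This turns the annulus into a bubble, which is then shrunk and stored.

\subsection{The organization of this paper}

Section \ref{sec:prelim} collects the preliminaries, and Section \ref{sec:lower} contains the lower bounds. In Section \ref{sec:upper}, we reduce Theorem \ref{thm:construction} to Proposition \ref{prop:filling}, a statement on families of maps into a single sphere, and deduce the main results. The proposition is proved in Section \ref{sec:filling}.

\section{Preliminaries}\label{sec:prelim}

We write $\B(v,r)$ for an open Euclidean ball, $\B_r=\B(0,r)$, and $S_r=\partial\B_r$. The closed unit ball of $\R^d$ is $\overline{\B}{}^d$. The sphere $\S^d$ always carries the round metric, also when it is identified with $\R^d\cup\{\infty\}$ by stereographic projection. The letter $C$ denotes constants which may change from line to line.

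\subsection{Singular values}

Let $A$ be a linear map of positive determinant between oriented $d$-dimensional inner product spaces, with singular values $\sigma_1\ge\dots\ge\sigma_d$. We set
\[
K_O(A)=\frac{\sigma_1^d}{\det A},\qquad K_I(A)=\frac{\det A}{\sigma_d^d},\qquad H(A)=\frac{\sigma_1}{\sigma_d}.
\]
All three quantities are submultiplicative, and the first two are at most $H(A)^{d-1}$.

For a quasiregular map $f$ on $\R^n$ and $1\le j\le n-1$, let $Q_j(f)\ge1$ be the least constant for which $\sigma_1\cdots\sigma_j\le Q_j(f)J_f^{j/n}$ a.e., where the $\sigma_i$ are the singular values of $Df$. The product $\sigma_1\cdots\sigma_j$ is at most $\sigma_1^j$, and where $J_f>0$ it is also at most $J_f/\sigma_n^{n-j}$. Hence \eqref{eq:qr} gives $Q_j(f)^n\le\min\{K_1^j,K_2^{n-j}\}$. If $k\le l=n-k$, then
\begin{equation}\label{eq:kappa}
\min\{K_1^k,K_2^l\}\min\{K_1^l,K_2^k\}=\kappa_k(K_1,K_2)^n,
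\end{equation}
and therefore
\begin{equation}\label{eq:Q}
Q_k(f)Q_l(f)\le\kappa_k(K_1,K_2).
\end{equation}

\subsection{Differential forms}

We use the Euclidean norm on covectors. For a $j$-form $\omega$, we then have
\begin{equation}\label{eq:pullback}
\abs{f^*\omega}^{n/j}\le Q_j(f)^{n/j}(\abs{\omega}^{n/j}\circ f)J_f.
\end{equation}
If $\omega$ is smooth, then $df^*\omega=f^*d\omega$ weakly, since $f$ is continuous and in $W^{1,n}_\loc$. On a closed manifold, a continuous weakly closed form is a uniform limit of smooth closed forms, so its pull-back is weakly closed as well.

We need two standard results on a closed oriented Riemannian manifold. First, for $1<q<\infty$, every smooth exact form $\xi$ has a smooth primitive $\tau$ with $\norm{\tau}_{L^q}\le C\norm{\xi}_{L^q}$; see \cite{Scott}. Second, for $2\le q<\infty$, every cohomology class has a representative $\omega$ of least $L^q$-norm. The forms $\omega$ and $\abs{\omega}^{q-2}\star\omega$ are weakly closed \cite{Scott} and H\"older continuous \cite{Uhlenbeck,Hamburger}.

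The following isoperimetric inequality is of a known type; compare \cite{GP}. We include its short proof.

\begin{lemma}\label{lem:iso}
Let $k,l\ge1$ with $k+l=n$. Let $\xi\in L^{n/k}_\loc$ be a weakly closed $k$-form and $\zeta\in L^{n/l}_\loc$ a weakly closed $l$-form on $\R^n$. Then, for a.e.\ $r>0$,
\[
\Bigl|\int_{\B_r}\xi\wedge\zeta\Bigr|\le C(n)\,r\norm{\xi}_{L^{n/k}(S_r)}\norm{\zeta}_{L^{n/l}(S_r)}.
\]
\end{lemma}

\begin{proof}
Suppose first that the forms are smooth, and write $\xi=d\tau_0$ on $\R^n$. By scaling, the restriction of $\xi$ to $S_r$ has a primitive $\tau$ with $\norm{\tau}_{L^{n/k}(S_r)}\le Cr\norm{\xi}_{L^{n/k}(S_r)}$. On $S_r$, the form $\tau_0-\tau$ is closed and $\zeta$ is exact. Thus
\[
\int_{\B_r}\xi\wedge\zeta=\int_{S_r}\tau_0\wedge\zeta=\int_{S_r}\tau\wedge\zeta,
\]
and H\"older's inequality gives the claim. In the general case we mollify. The mollified forms are closed, and a subsequence converges in $L^{n/k}$ and $L^{n/l}$, respectively, on every $\B_r$ and on almost every $S_r$.
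\end{proof}

\subsection{Regular maps and a Latt\`es map}

We call a locally Lipschitz map between oriented Riemannian $d$-manifolds \emph{$m$-regular with constant $C$} if, almost everywhere, its Jacobian is positive and all its singular values lie in $[m/C,Cm]$. By the area formula, preimages of null sets under a locally Lipschitz map with a.e.\ positive Jacobian are null. The chain rule therefore holds almost everywhere for all the compositions below.

The next lemma describes a standard map of Latt\`es type; compare \cite{Mayer}.

\begin{lemma}\label{lem:lattes}
For $d\ge2$, there is a map $\Lambda\colon\S^d\to\S^d$ such that $\Lambda(x)=3x$ for $\abs x\le1/3$, and each iterate $\Lambda^j$, $j\ge0$, is $3^j$-regular with a constant depending only on $d$.
\end{lemma}

\begin{proof}
Let $Q=[-1,1]^d$. Reflections in the hyperplanes $x_i\in2\Z+1$ fold each cube $2\nu+Q$, $\nu\in\Z^d$, onto $Q$. Define $P\colon\R^d\to\S^d$ to be this folding if $\nu_1+\dots+\nu_d$ is even, and the folding followed by $x\mapsto x/\norm{x}_\infty^2$ otherwise. Then $P$ is continuous and maps every cube by a sense-preserving, uniformly bilipschitz map onto $Q$ or onto the closure of $\S^d\setminus Q$. Its fibers are the orbits of the sense-preserving subgroup $\Gamma$ of the reflection group. Conjugation by $x\mapsto3x$ maps $\Gamma$ into itself, so $\Lambda(P(x))=P(3x)$ defines a continuous map. The claims follow from $\Lambda^j(P(x))=P(3^jx)$.
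\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

Both proofs produce a non-decreasing, locally absolutely continuous function $E\not\equiv0$ with $0\le E(r)\le C\kappa rE'(r)$ for a.e.\ large $r$. Such a function satisfies
\begin{equation}\label{eq:ode}
\liminf_{r\to\infty}r^{-1/(C\kappa)}E(r)>0,
\end{equation}
since $r^{-1/(C\kappa)}E(r)$ is eventually positive and non-decreasing.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $l=n-k$, and let $\omega$ be the representative of least $L^{n/k}$-norm of a non-zero class in $H^k(M;\R)$. Put $\omega'=\abs{\omega}^{n/k-2}\star\omega$ and $w=\abs{\omega}^{n/k}$. Then $w$ is continuous, $w\not\equiv0$, and
\[
\omega\wedge\omega'=w\vol_M,\qquad\abs{\omega'}^{n/l}=w.
\]
Let $E(r)=\int_{\B_r}(w\circ f)J_f$. Applying Lemma \ref{lem:iso} to $f^*\omega$ and $f^*\omega'$, and then \eqref{eq:pullback} and \eqref{eq:Q}, we get
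\[
E(r)\le C(n)\,r\,Q_k(f)E'(r)^{k/n}\,Q_l(f)E'(r)^{l/n}\le C(n)\kappa rE'(r)
\]
for a.e.\ $r$. Since $E\le(\max w)A_f$, it remains to show that $E\not\equiv0$.

Suppose that $E\equiv0$. Let $\overline w$ be the mean of $w$. Since $w$ is H\"older continuous, Schauder theory gives a $C^1$ form $\tau$ on $M$ with $d\tau=(1-w/\overline w)\vol_M$. Then $df^*\tau=J_f\,dx$ weakly. For compactly supported Lipschitz $\psi\ge0$, it follows that
\[
\int\psi^nJ_f=-n\int\psi^{n-1}d\psi\wedge f^*\tau\le C'\norm{\nabla\psi}_{L^n}\Bigl(\int\psi^nJ_f\Bigr)^{(n-1)/n},
\]
with $C'$ independent of $\psi$. Logarithmic cutoff functions equal $1$ on any given ball and have arbitrarily small $\norm{\nabla\psi}_{L^n}$. Hence $J_f=0$ a.e.\ and $f$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RV} (i)]
After multiplying $f$ by a positive constant, we may assume that $\abs f\le1$ on a path tending to infinity. Then $u=\log^+\abs f$ has a zero on $S_r$ for all large $r$. Let $\beta$ be the pull-back of the volume form of $\S^{n-1}$ by $y\mapsto y/\abs y$. On $\{\abs f>1\}$, put $e=J_f/\abs f^n$ and $\zeta=f^*\beta$, and extend both by zero. By \eqref{eq:pullback},
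\begin{equation}\label{eq:uzeta}
\abs{\nabla u}\le Q_1(f)e^{1/n},\qquad\abs\zeta\le Q_{n-1}(f)e^{(n-1)/n}.
\end{equation}
If $\chi$ is smooth and vanishes on $(-\infty,0]$, then $\chi(\log\abs y)\beta$ is smooth on $\R^n$ with differential $\chi'(\log\abs y)\abs y^{-n}dy$. Pulling this back, and letting $\chi'$ increase to the indicator function of $(0,\infty)$, we obtain
\begin{equation}\label{eq:parts}
\int\psi e=-\int u\,d\psi\wedge\zeta
\end{equation}
for every compactly supported Lipschitz function $\psi$.

Let $E(r)=\int_{\B_r}e$. By the Liouville theorem for quasiregular maps \cite{Rickman}, $u$ is non-constant, so $E\not\equiv0$. Radial test functions in \eqref{eq:parts} give $E(r)\le\int_{S_r}u\abs\zeta$ for a.e.\ $r$. As $u$ has a zero on $S_r$ and $n>\dim S_r$, Morrey's inequality gives $\norm u_{L^n(S_r)}\le C(n)r\norm{\nabla u}_{L^n(S_r)}$ for a.e.\ large $r$. Hence $E(r)\le C(n)\kappa rE'(r)$ by \eqref{eq:uzeta} and \eqref{eq:Q}, and \eqref{eq:ode} holds.

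Finally, let $\psi\ge0$ be supported in $\B_{2r}$, with $\psi=1$ on $\B_r$ and $\abs{\nabla\psi}\le2/r$. Applying \eqref{eq:parts} to $\psi^n$ and using H\"older's inequality, we get
\[
E(r)^{1/n}\le nQ_{n-1}(f)\norm{u\nabla\psi}_{L^n}\le C(n)Q_{n-1}(f)\log^+M_f(2r).
\]
The claim follows from \eqref{eq:ode}.
\end{proof}

\section{Construction of slow maps}\label{sec:upper}

In this section we prove the remaining statements of the introduction, assuming one proposition whose proof is given in Section \ref{sec:filling}.

\subsection{Families of maps into a sphere}

The proposition provides a slowly growing map $g$ outside the unit ball, together with a filling of its boundary values on every sphere $S_{e^t}$.

\begin{prop}\label{prop:filling}
For all integers $d,p\ge1$ there is a constant $C=C(d,p)$ with the following property. Let $N,m_0\ge1$, and let $m(t)=m_0e^{t/N}$. Then there is a locally Lipschitz map $\Phi\colon\overline{\B}{}^d\times[0,\infty)\to\S^d$ satisfying the following conditions.
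\begin{enumerate}[label=(\roman*)]
\item At a.e.\ $(x,t)$, the linear map $A=D_x\Phi(x,t)$ satisfies
\begin{equation}\label{eq:tame}
\det A>0,\qquad\sigma_{\min}(A)\ge m(t)/C,\qquad\abs AH(A)^p\le CN^{1/d}m(t).
\end{equation}
\item We have $\abs{(D_x\Phi)^{-1}\partial_t\Phi}\le C$ a.e.
\item At a.e.\ $x$ with $\abs x>1$, the map $g(x)=\Phi(x/\abs x,\log\abs x)$ has positive Jacobian, and all its singular values are within a factor $C$ of $m(\log\abs x)/\abs x$.
\item The map $\Phi(\cdot,0)$ is $m_0$-regular with constant $C$.
\end{enumerate}
\end{prop}

For $d=1$, we take
\begin{equation}\label{eq:circle}
\Phi(x,t)=e^{iu(t)x},\qquad u(t)=m_0+N(m(t)-m_0).
\end{equation}
Here $u'=m$, $u(0)=m_0$, and $m\le u\le Nm$, so all four conditions hold with $C=1$.

\subsection{Proof of Theorem \ref{thm:construction}}

Let $p=n^2$; all constants $C$ in this proof depend only on $n$. Let $\Phi_1$ be given by Proposition \ref{prop:filling} with $d=k$ and $m_0=H_1$, and let $\Phi_2$ be given by it with $d=l$ and $m_0=N^{1/k}$. Denote the associated functions by $m_1,m_2$ and $g_1,g_2$. Since $N^{1/k}N^{1/l}=H_1H_2$, we have
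\begin{equation}\label{eq:ratios}
N^{1/k}m_1/m_2=H_1,\qquad N^{1/l}m_2/m_1=H_2.
\end{equation}
For $(x,y)\in\R^k\times\R^l$, let $R=\max\{1,\abs x,\abs y\}$ and
\begin{equation}\label{eq:f}
f(x,y)=\bigl(\Phi_1(x/R,\log R),\ \Phi_2(y/R,\log R)\bigr).
\end{equation}
This map is locally Lipschitz.

Consider first the region $\abs y>\max\{1,\abs x\}$, where the second component is $g_2(y)$. Almost everywhere in this region,
\[
Df=R^{-1}(A\oplus B)\circ U,
\]
where $A=D_x\Phi_1(x/R,\log R)$, $B=R\,Dg_2(y)$, and
\[
U(X,Y)=\bigl(X+\langle y/R,Y\rangle(A^{-1}\partial_t\Phi_1-x/R),\ Y\bigr).
\]
By condition (ii), $U$ is a shear with $H(U)\le C$. In particular, $J_f>0$.

Let $h=H(A)$ and $a=\abs A/m_2$, with $m_1$ and $m_2$ evaluated at $\log R$. By \eqref{eq:tame}, we have $h^p\le CN^{1/k}$, and so $h^n\le CN^{1/(kn)}\le CN^{1/l}$. Using \eqref{eq:tame} again, together with \eqref{eq:ratios}, we obtain
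\begin{equation}\label{eq:ah}
h^na\le CH_1,\qquad h^na^{-1}\le CH_2.
\end{equation}
Now factor
\[
A\oplus B=m_2\,(aI_k\oplus I_l)\circ\bigl(A/\abs A\oplus B/m_2\bigr).
\]
By condition (iii), the last factor has $H\le Ch$. The map $aI_k\oplus I_l$ has $K_O=\max\{a^l,a^{-k}\}$ and $K_I=\max\{a^k,a^{-l}\}$. Thus, by submultiplicativity and \eqref{eq:ah},
\begin{align*}
K_O(Df)&\le Ch^{n-1}\max\{a^l,a^{-k}\}\le C\max\{H_1^l,H_2^k\},\\
K_I(Df)&\le Ch^{n-1}\max\{a^k,a^{-l}\}\le C\max\{H_1^k,H_2^l\}.
\end{align*}

These bounds and the relations \eqref{eq:ratios} are unchanged if $(k,H_1,m_1)$ and $(l,H_2,m_2)$ are interchanged. Hence the bounds also hold where $\abs x>\max\{1,\abs y\}$. Where $\abs x,\abs y<1$, condition (iv) allows the same computation with $U$ the identity and $h\le C$. The three regions cover $\R^n$ up to a null set, so $f$ is quasiregular with the stated dilatations.

Finally, in all three regions, $\abs{Df}\le C'R^{1/N-1}$ with $C'$ independent of the point. Integration gives $A_f(r)=O(r^{n/N})$.\qed

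\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $l=n-k$, suppose that $K_1,K_2\ge C_0$, and put $L_i=K_i/C_0$. We apply Theorem \ref{thm:construction} with
\[
H_1=\min\{L_1^{1/l},L_2^{1/k}\},\qquad H_2=\min\{L_1^{1/k},L_2^{1/l}\}.
\]
The resulting map has $K_O(f)\le K_1$ and $K_I(f)\le K_2$. By \eqref{eq:kappa} and $2k\le n$, we have $N=\kappa_k(L_1,L_2)\ge\kappa/C_0$. Hence $A_f(r)=O(r^{nC_0/\kappa})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BH}]
We have $\kappa_k(K,K)=K^{2k/n}$. If $M$ is not a rational cohomology sphere, then $H^k(M;\R)\ne0$ for some $1\le k\le\lfloor n/2\rfloor$ by Poincar\'e duality. The lower bound therefore follows from Theorem \ref{thm:main} (i). For $K\ge C_0$, the upper bound follows from the preceding proof with $k=\lfloor n/2\rfloor$. For $K<C_0$, it follows from \eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RV} (ii)]
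Take the map $f=(f_1,f_2)$ from the proof of Theorem \ref{thm:main} (ii) with $k=1$. By \eqref{eq:circle} and \eqref{eq:f}, we have $f_1=e^{i\varphi}$, where $\varphi(x,y)=u(\log R)x/R$. Regard $\S^{n-1}$ as the unit sphere of $\R^n$, and let $F=e^{\varphi}f_2$. The map $(s,\theta)\mapsto e^s\theta$ is conformal and sense-preserving, so $F\colon\R^n\to\R^n\setminus\{0\}$ has the same dilatations as $f$. Moreover, $F(x,0)\to0$ as $x\to-\infty$, and $\log M_F(r)=u(\log r)\le NH_1r^{1/N}$ for $r\ge1$. Since $N\ge\kappa/C_0$, the claim follows.
\end{proof}

\begin{rem}
The same arguments give the optimal order in terms of a bound $H(Df)\le H$ on the linear dilatation. Indeed,
\[
\frac{(\sigma_1\cdots\sigma_k)^n}{J_f^k}=\prod_{i\le k<j}\frac{\sigma_i}{\sigma_j}\le H^{kl},
\]
and similarly with $k$ and $l$ interchanged, so $Q_k(f)Q_l(f)\le H^{2kl/n}$. Conversely, \eqref{eq:ah} shows that the map \eqref{eq:f} has $H(Df)\le C\max\{H_1,H_2\}$. Taking $H_1=H_2$, we see that the least order over targets with cohomology in degree $k$ is comparable to $H^{-2k(n-k)/n}$.
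\end{rem}

\section{Proof of Proposition \ref{prop:filling}}\label{sec:filling}

In view of \eqref{eq:circle}, we assume that $d\ge2$. Throughout this section, the constants $C$ depend only on $d$ and $p$.

\subsection{Bubbles}

We begin with a branched cover which agrees with the identity outside a ball and contains a reduced copy of the identity inside it.

\begin{lemma}\label{lem:G}
There exist $\lambda>3$, a map $G\colon\R^d\to\S^d$, and a smooth path $\gamma\colon[0,1]\to\R^d$ from $0$ to $e_1$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $G(x)=\lambda x$ for $\abs x\le1/\lambda$, and $G(x)=x$ for $\abs x\ge1/2$.
\item The restriction of $G$ to $\overline{\B}{}^d$ is $1$-regular with some constant.
\item Near the path $\gamma$, the map $G$ is a smooth local diffeomorphism with values in $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth $\chi\colon\R\to\R$ with $\chi'>0$, $\chi(\theta)=\theta$ near $0$, and $\chi(\theta+\pi)=\chi(\theta)+2\pi$. On the unit sphere of $\mathbb C\times\R^{d-1}$, consider the winding map $W(re^{i\theta},z)=(re^{i\chi(\theta)},z)$. It is Lipschitz. Off the sphere $\{r=0\}$ it is a sense-preserving local diffeomorphism with singular values $1$ and $\chi'(\theta)$.

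Use stereographic coordinates in which $(1,0)$ is $0$ and $(-1,0)$ is $\infty$. The rotation by $\pi$ in $\mathbb C$ then becomes the involution
\[
\iota(x)=(-x_1,x_2,\dots,x_d)/\abs x^2.
\]
For a small $\eps\in(0,1/2)$, we have $W(x)=x$ if $\abs x\le2\eps$, and $W(x)=\iota(x)$ if $\abs x\ge1/(2\eps)$. Let $b=\eps^{-2}$ and $V(x)=W(\eps x)/\eps$. Then $V(x)=x$ for $\abs x\le2$, and $V(x)=\iota(x/b)$ for $\abs x\ge b/2$. Define $\lambda=b^2$ and
\[
G(x)=\begin{cases}V(b^2x),&\abs x\le1/b,\\ \iota(V(bx)),&\abs x\ge1/b.\end{cases}
\]
Both formulas equal $\iota(bx)$ near $\abs x=1/b$, and (i) and (ii) follow. The map $G$ is a smooth local diffeomorphism off two $(d-2)$-spheres, and it has finitely many poles. The complement of these spheres and poles is connected and contains $0$ and $e_1$, which gives $\gamma$.
\end{proof}

We fix these objects, and let $L=1+\max\abs{G\circ\gamma}$, so that $L\ge2$. By the inverse function theorem and compactness, there are $r_0\in(0,1/2)$ and embeddings $h_\theta\colon\overline{\B}_{r_0}\to\R^d$, smooth in $\theta\in[0,1]$, for which
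\begin{equation}\label{eq:inverse}
G(h_\theta(y))=G(\gamma(\theta))+y,\qquad h_0(y)=y/\lambda,\qquad h_1(y)=e_1+y.
\end{equation}
We set
\[
T=\log\lambda,\qquad\delta_0=1/(4L),\qquad\eta=\delta_0r_0.
\]
All of these choices depend only on $d$.

Conjugating $G$ by a dilation of small ratio $\delta$ would produce a derivative of size $\delta^{-2}$ near the poles. To keep the derivative of size $\delta^{-1}$, we modify the dilation in the target. For $0<\delta\le1$, let $\rho_\delta\colon[0,\infty)\to(0,1]$ be the continuous function which equals $\delta^{1/(p+1)}$ on $[0,L]$, equals $1$ on $[L+1,\infty)$, and is affine in between. Define $\Theta_\delta\colon\S^d\to\S^d$ by $\Theta_\delta(z)=\rho_\delta(\abs z)^{p+1}z$. For $\abs v\le1/2$, the \emph{bubble} with center $v$ and size $\delta$ is the map
\[
G_{v,\delta}(x)=\begin{cases}v+\Theta_\delta\bigl(G((x-v)/\delta)\bigr),&\abs{x-v}\le\delta/2,\\ x,&\abs{x-v}\ge\delta/2.\end{cases}
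\]
It is continuous, $G_{0,1}=G$, and
\begin{equation}\label{eq:linear}
G_{v,\delta}(v+\delta z)=v+\delta G(z)\qquad\text{whenever }\abs{G(z)}\le L.
\end{equation}

\begin{lemma}\label{lem:bubble}
Almost everywhere in $\overline{\B}{}^d$, the derivative $A=D_xG_{v,\delta}$ satisfies
\[
\det A>0,\qquad\sigma_{\min}(A)\ge1/C,\qquad\abs AH(A)^p\le C/\delta.
\]
Moreover, if $v$ and $\eps=\delta^{1/(p+1)}$ are Lipschitz functions of $s$, then, almost everywhere,
\[
\abs{A^{-1}\partial_sG_{v,\delta}}\le C(\abs{v'}+\abs{\eps'}).
\]
\end{lemma}

\begin{proof}
It suffices to consider $\abs{x-v}<\delta/2$. The map $\Theta_\delta$ is the identity outside $\B_{L+1}$ and preserves this ball, on which the round and Euclidean metrics are comparable. Writing $\rho=\rho_\delta(\abs z)$, its Euclidean singular values at $z\in\B_{L+1}$ are $\rho^{p+1}$ and
\[
\rho^{p+1}+(p+1)\abs z\rho^p\rho'\le C\rho^p.
\]
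Thus $\sigma_{\min}(D\Theta_\delta)\ge\delta/C$ and $H(D\Theta_\delta)\le C/\rho$, and so $\abs{D\Theta_\delta}H(D\Theta_\delta)^p\le C$. Translations by $\abs v\le1/2$ are uniformly bilipschitz on $\S^d$. The first claim now follows from Lemma \ref{lem:G} (ii).

For the second claim, let $z=(x-v)/\delta$. The dependence of $z$ on $s$ contributes $-A(v'+\delta'z)$ to $\partial_sG_{v,\delta}$, and $\abs{\delta'}\le(p+1)\abs{\eps'}$. The dependence of the outer translation and of $\Theta_\delta$ on $s$ contributes a vector of round length at most $C(\abs{v'}+\abs{\eps'})$. Since $\abs{A^{-1}}\le C$, the claim follows.
\end{proof}

\subsection{Configurations}

Let $Q$ be the axis-parallel cube with center $-\frac23\eta e_1$ and side length $\eta/(2\sqrt d)$. It lies in $\B_\eta\cap\{x_1<-\eta/3\}$. Divide $Q$ into $\lceil N^{1/d}\rceil^d$ congruent cubes. Their side length $\delta_*$ satisfies
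\begin{equation}\label{eq:deltastar}
N^{-1/d}/C\le\delta_*\le\delta_0.
\end{equation}
List their centers as $v_1,v_2,\dots$ in such a way that the first coordinates are non-increasing.

Let $j\ge0$, and let $\mathcal P$ be a set of pairs $(i,\nu)$, where $0\le i\le j$ and $\nu$ is the index of a center. The open balls
\[
B_{i,\nu}=3^{i-j}\B(v_\nu,\delta_*/2),\qquad(i,\nu)\in\mathcal P,
\]
are pairwise disjoint and lie in $\B_\eta$. Those with $i<j$ lie in $\B_{\eta/3}$. The \emph{configuration} $c_{j,\mathcal P}\colon\S^d\to\S^d$ is defined by
\[
c_{j,\mathcal P}(x)=\begin{cases}\Lambda^i\bigl(G_{v_\nu,\delta_*}(3^{j-i}x)\bigr),&x\in B_{i,\nu},\ (i,\nu)\in\mathcal P,\\ \Lambda^j(x),&\text{otherwise.}\end{cases}
\]
Since $\Lambda(x)=3x$ for $\abs x\le1/3$, the two formulas agree on $\partial B_{i,\nu}$, and $c_{j,\mathcal P}$ is Lipschitz. For the same reason,
\begin{equation}\label{eq:level}
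c_{j+1,\mathcal P}(x/3)=c_{j,\mathcal P}(x)\qquad\text{for }\abs x\le1.
\end{equation}
By Lemmas \ref{lem:lattes} and \ref{lem:bubble} and by \eqref{eq:deltastar}, the derivative $A=Dc_{j,\mathcal P}$ satisfies
\begin{equation}\label{eq:tamej}
\det A>0,\qquad\sigma_{\min}(A)\ge3^j/C,\qquad\abs AH(A)^p\le CN^{1/d}3^j
\end{equation}
almost everywhere. Here $C$ is independent of $j$, $\mathcal P$, and $N$.

\subsection{Moves between configurations}

Let $0<\tau\le T$. A \emph{move of level $j$ and duration $\tau$} is a Lipschitz map $\phi\colon\overline{\B}{}^d\times[0,\tau]\to\S^d$ with the following properties, where $C=C(d,p)$:
\begin{enumerate}[label=(M\arabic*)]
\item $A=D_x\phi$ satisfies \eqref{eq:tamej} a.e.;
\item $\abs{(D_x\phi)^{-1}\partial_s\phi}\le C$ a.e.;
\item the map $x\mapsto\phi(x/\abs x,\log\abs x)$ is $3^j$-regular with constant $C$ on $\{1\le\abs x\le e^\tau\}$.
\end{enumerate}
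We say that the move leads from $\phi(\cdot,0)$ to $\phi(\cdot,\tau)$, restricting configurations to $\overline{\B}{}^d$ for this purpose.

By \eqref{eq:level} and \eqref{eq:tamej}, the formula
\begin{equation}\label{eq:raise}
\phi(x,s)=c_{j+1,\mathcal P}(e^sx/3),\qquad0\le s\le\log3,
\end{equation}
defines a move of level $j$ from $c_{j,\mathcal P}$ to $c_{j+1,\mathcal P}$. Indeed, the vector in (M2) is $x$, and the map in (M3) is $x\mapsto\Lambda^{j+1}(x/3)$. The next lemma provides a move which leaves the level unchanged and adds one bubble.

\begin{lemma}\label{lem:move}
Let $1\le\nu\le N$, and suppose that the pairs of $\mathcal P$ with first entry $j$ are exactly $(j,1),\dots,(j,\nu-1)$. Then there is a move of level $j$ and duration $T$ from $c_{j,\mathcal P}$ to $c_{j,\mathcal P\cup\{(j,\nu)\}}$.
\end{lemma}

\begin{proof}
Write $c=c_{j,\mathcal P}$. We first choose a path of parameters $(v(s),\delta(s))$ for $0\le s\le T$. It has five stages. Stage 0 occupies $[0,T-\log2]$, and each of the others has length $(\log2)/4$.
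\begin{enumerate}[label=Stage \arabic*.,start=0,leftmargin=*]
\item We keep $v=0$ and $\delta=1$.
\item We keep $v=0$ and decrease $\delta$ to $\delta_0$.
\item We keep $\delta=\delta_0$ and let $v=-\delta_0G(\gamma(\theta))$, where $\theta$ increases affinely from $0$ to $1$. This stage ends at $v=-\delta_0e_1$.
\item We keep $v=-\delta_0e_1$ and decrease $\delta$ to $\delta_*$.
\item We keep $\delta=\delta_*$ and move $v$ at constant speed to $v_\nu$ along two segments, the first perpendicular to $e_1$ and the second parallel to it.
\end{enumerate}
In Stages 1 and 3, we let $\delta^{1/(p+1)}$ be affine in $s$. Then $v$ and $\delta^{1/(p+1)}$ are $C$-Lipschitz. At all times, $\B(v,\delta/2)\subset\B_{1/2}$.

Next, we choose closed sets $U_s\subset\overline{\B}{}^d$ and define
\begin{equation}\label{eq:Psi}
\Psi(x,s)=\begin{cases}c(G_{v,\delta}(x)),&x\in U_s,\\ \Lambda^j(G_{v,\delta}(x)),&x\in\overline{\B}{}^d\setminus U_s.\end{cases}
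\end{equation}

In Stages 0 and 1, let $U_s=\overline{\B}_{\eta/\lambda}$. By \eqref{eq:linear}, we have $G_{v,\delta}(x)=\lambda x$ on this set. In Stage 2, let $U_s=v+\delta_0h_\theta(\overline{\B}_{r_0})$. By \eqref{eq:inverse} and \eqref{eq:linear},
\[
G_{v,\delta_0}\bigl(v+\delta_0h_\theta(y)\bigr)=\delta_0y\qquad\text{for }\abs y\le r_0.
\]
Thus, during Stages 0--2, $U_s$ is a continuously moving embedded ball which $G_{v,\delta}$ maps homeomorphically onto $\overline{\B}_\eta$. Since $c=\Lambda^j$ on $\partial\B_\eta$, the two formulas in \eqref{eq:Psi} agree on $\partial U_s$.

In Stages 3 and 4, let $U_s=\overline{\B}{}^d\setminus\B(v,\delta/2)$. We claim that the closure of $\B(v,\delta/2)$ meets none of the open balls of the configuration $c$. In Stage 3 and on the first segment of Stage 4, it lies in $\{x_1\le-\delta_0/2\}$, which is disjoint from $\B_\eta$. On the second segment, it lies in $\{x_1<-\eta/3\}$, and so avoids the balls with $i<j$. There it meets the interior of a small cube only if the center of that cube is $v_\nu$ or has a smaller first coordinate than $v_\nu$. By our ordering, none of these cubes is occupied. This proves the claim. Consequently, $c=\Lambda^j$ on $\partial\B(v,\delta/2)$, where $G_{v,\delta}$ is the identity, and the two formulas in \eqref{eq:Psi} again agree.

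At the end of Stage 2, we have $U_s=\overline{\B}_\eta$ by \eqref{eq:inverse}. As $c=\Lambda^j$ outside $\B_\eta$, the choices of $U_s$ in Stages 2 and 3 define the same map at that time. Hence $\Psi$ is continuous on $\overline{\B}{}^d\times[0,T]$. It agrees at each point with one of two Lipschitz maps on this convex set, and is therefore Lipschitz.

We now check the estimates. On $U_s$, either $\delta\ge\delta_0$ or $G_{v,\delta}$ is the identity, so the singular values of $D_xG_{v,\delta}$ lie in $[1/C,C]$. Since $Dc$ satisfies \eqref{eq:tamej}, so does $D_x\Psi$ on $U_s$, with a larger constant. Off $U_s$, the same bound follows from Lemmas \ref{lem:lattes} and \ref{lem:bubble}, as $\delta\ge\delta_*$. Moreover, $c$ and $\Lambda^j$ do not depend on $s$, so Lemma \ref{lem:bubble} gives
\[
\abs{(D_x\Psi)^{-1}\partial_s\Psi}=\abs{(D_xG_{v,\delta})^{-1}\partial_sG_{v,\delta}}\le C.
\]

Finally, let
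\[
\phi(x,s)=\Psi(e^sx/\lambda,s).
\]
Since $1/\lambda\le e^s/\lambda\le1$, conditions (M1) and (M2) hold. If $\abs x=1$, then the point $e^sx/\lambda$ lies outside $U_s$ in Stage 0, and outside $\B_{1/2}$ in the later stages. In both cases $\phi(x,s)=\Lambda^j(G(e^sx/\lambda))$. The map in (M3) is thus $x\mapsto\Lambda^j(G(x/\lambda))$, which is $3^j$-regular with constant $C$. By Lemma \ref{lem:G} (i), we have $\phi(\cdot,0)=c$, and by construction, $\phi(\cdot,T)=c_{j,\mathcal P\cup\{(j,\nu)\}}$.
\end{proof}

It remains to perform the moves in the right proportion.

\begin{proof}[Proof of Proposition \ref{prop:filling}]
Let $j_0=\lfloor\log_3m_0\rfloor$, and for integers $i\ge0$ let
\[
q_i=\lfloor i(N-1)(\log3)/T\rfloor.
\]
Since $T>\log3$, we have $0\le q_{i+1}-q_i\le N$. We start from the configuration $c_{j_0,\emptyset}=\Lambda^{j_0}$, which gives condition (iv). For $i=0,1,2,\dots$, we perform $q_{i+1}-q_i$ moves of level $j_0+i$ from Lemma \ref{lem:move}, followed by the move \eqref{eq:raise}. Let $\Phi$ be the concatenation of all these moves. It is locally Lipschitz.

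The moves of level $j_0+i$ occupy the interval $[t_i,t_{i+1}]$, where
\[
t_i=q_iT+i\log3\in(iN\log3-T,\ iN\log3].
\]
On this interval, $m(t)=m_0e^{t/N}$ is comparable to $3^{j_0+i}$, with a constant depending only on $d$. Every move begins and ends at a configuration, and its constants do not depend on the earlier moves. Conditions (M1), (M2), and (M3) therefore give conditions (i), (ii), and (iii), respectively.
\end{proof}

\end{document}
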